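# Extensions of pure states along analytic embeddings of Cuntz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamura classified the extensions of Cuntz states along the homogeneous embedding $\mathcal O_{n^m}\subset\mathcal O_n$. We treat all pure states and all unital embeddings $\mathcal O_k\to\mathcal O_n$ ($k,n<\infty$) that send the generators into the noncommutative disc algebra. We prove a sharp Pimsner–Popa inequality for such embeddings. It implies that the extensions of any pure state form the state space of a finite-dimensional C\*-algebra. We parametrize the extensions, characterize uniqueness, and determine which algebras occur for Cuntz states. For any polynomial isometry $v$, the states with $\omega(v)=1$ form a simplex whose vertices correspond to the irreducible right divisors of $1-v$.

## 1. Introduction

### Known results

Let $2\le n,k<\infty$, and let $s_1,\dots,s_n$ and $t_1,\dots,t_k$ be the generators of $\mathcal O_n$ and $\mathcal O_k$. Let $\rho:\mathcal O_k\to\mathcal O_n$ be a unital embedding and put $v_j=\rho(t_j)$. For a state $\varphi$ of $\mathcal O_k$, let $\operatorname{Ext}(\varphi)$ be the set of states $\omega$ of $\mathcal O_n$ with $\omega\circ\rho=\varphi$.

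A unit vector $z\in\mathbb C^k$ determines a pure state, the *Cuntz state* $\varphi_z$, by $\varphi_z(t_j)=\bar z_j$. By [K2, Lemma 1.2],
$$\operatorname{Ext}(\varphi_z)=F_v:=\{\omega:\omega(v)=1\},\qquad v=\sum_j z_jv_j .$$

- Kawamura [K1] classified $F_v$ for homogeneous polynomials $v$. It is a single point exactly when $v$ is nonperiodic, meaning not a proper power. If $v=x^p$ with $x$ nonperiodic, it is a simplex with $p$ vertices. Nonperiodic parameters give equivalent states exactly when they are conjugate.
- In [K2] he posed the problems of uniqueness, explicit values, decomposition and equivalence for general embeddings, and solved them for the geometric progression embeddings. In [K3] he proved a minimality property of the states in $F_v$ for general analytic isometries $v$ without constant term.
- Jury, Martin and Shamovich [JMS] parametrized noncommutative rational inner functions by finite row coisometries. Martin and Shamovich [MS] showed that the state defined by an irreducible finite row coisometry and a unit vector is the only state peaking at a suitable rational inner function. This gives a sufficient condition for $F_v$ to be a point.

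These results concern extensions of Cuntz states. For general pure states one can use a group action when one is available. The homogeneous subalgebra is the fixed-point algebra of $\mathbb Z/m$, and Fowler and Laca [FL] treated periodic pure states of the gauge-invariant subalgebra. A general embedding comes with no such action.

### Analytic embeddings

Let $\mathcal P=\mathbb C\langle s_1,\dots,s_n\rangle\subset\mathcal O_n$ be the free algebra. Its norm closure $\mathcal A$ is the noncommutative disc algebra. We call $\rho$ **analytic** if all $v_j\in\mathcal A$. We call it **polynomial of degree $m$** if all $v_j\in\mathcal P$ and $\max\deg v_j=m$. For example, every finite maximal prefix code gives a polynomial embedding.

Write $f=\sum_l f^{(l)}$ for the homogeneous expansion of a series, and put $f[z]=\sum_l z^lf^{(l)}$. Thus $f[0]$ is the constant term. Let $V$ be the row $(v_1,\dots,v_k)$.

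**We assume throughout that $V[0]=0$.** This is automatic for polynomial embeddings. In general it is achieved by an automorphism of $\mathcal O_k$ that permutes the Cuntz states (see §2).

Let $\mathcal F$ be the Fock space, the Hilbert space of series with orthonormal basis $(s_w)$. Put
$$d=\Big\|\sum_l l\,V^{(l)}\Big\|,\qquad K=\mathcal F\ominus\sum_jv_j\mathcal F,\qquad N=\frac{k-1}{n-1}.$$
Lemma 1 shows that $d<\infty$, $\dim K=N$ and $1\in K\subset\mathcal A$. Since $\|V[z]\|=1$ for $|z|=1$, Bernstein's inequality gives **$d\le m$ for polynomial embeddings of degree $m$**.

### New results

For irreducible representations $\pi$ of $\mathcal O_n$ and $\sigma$ of $\mathcal O_k$, let $[\pi:\sigma]$ be the multiplicity of $\sigma$ in $\pi\circ\rho$.

**Theorem A (finiteness and decomposition).** *Let $\rho$ be analytic.*

1. *For every representation $\pi$ of $\mathcal O_n$ there is a conditional expectation $\mathcal E:\pi\rho(\mathcal O_k)'\to\pi(\mathcal O_n)'$ such that $d\,\mathcal E-\mathrm{id}$ is completely positive.*
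2. *If $\pi$ is irreducible, then $\pi\circ\rho$ is a finite direct sum of irreducible representations. The matrix $([\pi:\sigma])$, indexed by all equivalence classes of irreducible representations, has $\ell^2$ operator norm at most $\sqrt d$.*
3. *Let $\varphi$ be any pure state of $\mathcal O_k$, with GNS representation $\sigma$. Then $\operatorname{Ext}(\varphi)$ is affinely homeomorphic to the state space of*
$$\mathcal C_\varphi=\bigoplus_\pi M_{[\pi:\sigma]}(\mathbb C),\qquad\text{and}\qquad \dim\mathcal C_\varphi\le d .$$
*The extension with density matrix $\bigoplus D_\pi$ has GNS representation $\bigoplus\pi^{\oplus\operatorname{rank}D_\pi}$.*

The constant is sharp: the homogeneous embedding has $d=m$, and $F_{s_1^m}$ contains $m$ inequivalent Cuntz states. If $d<4$, in particular for every polynomial embedding of degree at most $3$, part 2 forces every component of the branching graph to be a finite Dynkin diagram of type A, D or E [GHJ, Ch. 1].

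For the next theorem, let $(\sigma,\zeta)$ be the GNS representation and vector of a pure state $\varphi$. Let $W$ be the closed span of the vectors $\sigma(t_\alpha)^*\zeta$ over all words $\alpha$. Define $T_j\in\mathcal B(W)$ by $T_j^*=\sigma(t_j)^*|_W$. Fix an orthonormal basis $e_1=1,e_2,\dots,e_N$ of $K$. Define $B_i\in M_N(\mathcal B(W))$ and a map $\Phi$ on $M_N(\mathcal B(W))$ by
$$(B_i)_{ab}=\langle e_as_i,e_b\rangle+\delta_{b1}\sum_j\langle e_as_i,v_j\rangle T_j,\qquad \Phi(G)=\sum_{i=1}^nB_iGB_i^* .\tag{1}$$

**Theorem B (values and uniqueness).** *Let $\rho$ be analytic and $\varphi$ pure. The formula*
$$\omega(s_us_w^*)=\langle (B_uGB_w^*)_{11}\zeta,\zeta\rangle\tag{2}$$
*defines an affine bijection from $\mathcal G=\{G\ge0:\Phi(G)=G,\ G_{11}=1\}$ onto $\operatorname{Ext}(\varphi)$. Moreover $\dim\ker(\Phi-\mathrm{id})=\dim\mathcal C_\varphi$. In particular, $\varphi$ has a unique extension if and only if this kernel is one-dimensional.*

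For finitely correlated $\varphi$ this is a finite linear system. For a Cuntz state the $B_i$ are scalar $N\times N$ matrices.

**Theorem C (the algebras that occur).** *Fix $N\ge1$ and $k=(n-1)N+1$. As $\rho$ ranges over analytic embeddings and $\varphi$ over Cuntz states, the algebras $\mathcal C_\varphi$ are exactly the nonzero C\*-algebras of dimension at most $N$.*

So $F_v$ need not be a simplex. For polynomial $v$ it always is, and the classification is algebraic.

A nonconstant polynomial is *irreducible* if it is not a product of two nonconstant polynomials. We call $b$ a *right divisor* of $f$ if $f\in\mathcal Pb$. Right divisors of $1-v$ are normalized by $b[0]=1$. Two states are *equivalent* if their GNS representations are unitarily equivalent.

**Theorem D (inhomogeneous sub-Cuntz states).** *Let $v\in\mathcal P$ be an isometry of degree $m\ge1$.*

1. *For each irreducible right divisor $b$ of $1-v$ there is exactly one state $\omega_b$ with $\omega_b(b^*b)=0$. These states are pure and pairwise inequivalent, and there are at most $m$ of them. The set $F_v$ is the simplex with these vertices.*
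2. *Let $b,b'$ arise in this way from polynomial isometries $v,v'$. Then $\omega_b$ and $\omega_{b'}$ are equivalent if and only if $b'c=c'b$ for some nonzero $c,c'\in\mathcal P$ with $\deg c<\deg b$.*
3. *Let $p$ be the largest integer such that $v$ is a $p$-th power in $\mathcal P$. Then $F_{\lambda v}$ has at least $p$ vertices for every $\lambda\in\mathbb T$, and exactly $p$ for all but finitely many $\lambda$.*

In §7 we recover the classification of [K1] from Theorem D. We also show that exceptional phases occur, and that Theorem A fails for $k=\infty$ and for non-analytic embeddings.

**Sources of ideas.** The inequality in Theorem A is of the type introduced in [PP]. Describing intertwiners by fixed points of a completely positive map follows [BJKW]. The construction in §5 is a form of the realization in [JMS]. The algebraic link between irreducible polynomials and simple modules, which underlies §6, is developed in [AM]. The relation in Theorem D(2) is Cohn's similarity of polynomials [Co]. Theorem D(3) uses Volčič's free Bertini theorem [Vol].

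## 2. Preliminaries

Inner products are linear in the first variable, and we often suppress the symbol for a representation. The letters $u,w$ denote words in $\{1,\dots,n\}$, and $\alpha,\beta$ denote words in $\{1,\dots,k\}$. For a tuple $X$ we write $X_w=X_{w_1}\cdots X_{w_l}$. The one exception is $R_w$, which denotes right multiplication by $s_w$ on $\mathcal F$.

The norm of $\mathcal F$ is $\|\cdot\|_2$. For homogeneous polynomials it equals the norm of $\mathcal O_n$. Call $f\in\mathcal F$ *regular* if $\|f^{(l)}\|_2$ decays exponentially. Regular series converge absolutely in $\mathcal A$ and form an algebra. Left and right multiplication by a regular $f$ on $\mathcal F$ have norm at most $\sum_l\|f^{(l)}\|_2$.

We use three standard facts.

**(F1)** [Cu, Po2] The C\*-algebra $\mathcal T$ generated by the left multiplications $L_{s_i}$ on $\mathcal F$ contains the compact operators, and the quotient is $\mathcal O_n$. The quotient map is completely isometric on the closed unital algebra generated by the $L_{s_i}$. So each $f\in\mathcal A$ lifts to a left multiplication operator $L_f$, and we identify $f$ with $L_f1\in\mathcal F$.

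**(F2)** [Po1, BJKW] If $A_1,\dots,A_n\in\mathcal B(H_0)$ satisfy $\sum A_i^*A_i=1$, then there is a representation of $\mathcal O_n$ on some $H\supset H_0$ with $s_i^*|_{H_0}=A_i$.

**(F3)** (Wold decomposition, [Po1]) Let $M\subset\mathcal F$ be closed and invariant under the $R_i$. If $(g_j)$ is an orthonormal basis of $M\ominus\sum_iR_iM$, then $(g_js_w)$ is an orthonormal basis of $M$.

If $f,g\in\mathcal A$ and $f^*g$ is a scalar $\lambda$, then $L_f^*L_g=\lambda$. Indeed, $Q=L_f^*L_g-\lambda$ is compact and $Q=R_1^{*l}QR_1^l$ for all $l$. Since $R_1^l\to0$ weakly, $Q=0$.

**The normalization $V[0]=0$.** If $v\in\mathcal P$ is an isometry of degree $m\ge1$, the component of $v^*v=1$ of gauge degree $m$ is $\overline{v[0]}\,v^{(m)}$. Hence $v[0]=0$.

For a general analytic $\rho$, the vector $c=V[0]$ satisfies $|c|\le1$. If $|c|=1$, the isometry $\sum\bar c_jv_j$ has constant term $1$ and so equals $1$. This is impossible since $k\ge2$. Every Möbius automorphism of the ball of $\mathbb C^k$ is induced by an automorphism $\theta$ of $\mathcal O_k$ that preserves the disc algebra and permutes the Cuntz states [Voi, DP]. Choose $\theta$ to move $c$ to $0$, and replace $\rho$ by $\rho\circ\theta$.

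**Lemma 1.** *Let $K\subset\mathcal F$ be a subspace of dimension $N<\infty$ that contains $1$ and is invariant under the $R_i^*$. Put $K^+=\mathbb C1\oplus\bigoplus_iKs_i$. Then $K\subset K^+$, and all elements of $K^+$ are regular. Every orthonormal basis $(v_j)$ of $K^+\ominus K$ defines an analytic embedding with $k=(n-1)N+1$, $V[0]=0$ and $K=\mathcal F\ominus\sum v_j\mathcal F$. Every analytic embedding with $V[0]=0$ arises in this way.*

*Proof.* We have
$$K^+=\{f:R_i^*f\in K\text{ for all }i\}=\Big(\sum_iR_iK^\perp\Big)^\perp .$$
So $K\subset K^+$, and $K^+\ominus K=K^\perp\ominus\sum R_iK^\perp$ has dimension $(n-1)N+1$.

Put $\tau_l(f)=\sum_{j\ge l}\|f^{(j)}\|_2^2=\sum_{|w|=l}\|R_w^*f\|_2^2$. Since $\dim K<\infty$, there is an $l$ with $\tau_l(f)\le\frac12\|f\|_2^2$ for all $f\in K$. By invariance, $\tau_{ql}(f)\le2^{-q}\|f\|_2^2$ for all $q$. So the elements of $K$, and hence of $K^+$, are regular.

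By (F3), the $L_{v_j}$ are isometries with orthogonal ranges whose sum is $K^\perp$. Modulo the compact operators they satisfy the Cuntz relations. Also $v_j\perp1$, so $V[0]=0$.

Conversely, let $\rho$ be analytic with $V[0]=0$. The $L_{v_j}$ are isometries with orthogonal ranges, and $1-\sum L_{v_j}L_{v_j}^*$ is a compact projection. Its range $K$ is finite-dimensional, contains $1$ and is invariant under the $R_i^*$. The vectors $v_js_w$ form an orthonormal basis of $K^\perp$. Hence the $v_j$ form an orthonormal basis of $K^\perp\ominus\sum R_iK^\perp$. ∎

In particular $z\mapsto V[z]$ is holomorphic near the closed unit disc, and $d$ is the norm of its derivative at $1$. The Schwarz lemma gives
$$\|V[r]\|\le r\qquad(0\le r\le1).\tag{3}$$
The same bound holds for a single nonconstant polynomial isometry. Since $K=\bigcap_j\ker L_{v_j}^*$, the vectors $v_\alpha e_a$ are orthonormal.

The next lemma is the noncommutative Littlewood subordination principle [Po3].

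**Lemma 2.** *Let $(g_1,\dots,g_k)$ be a row in $\mathcal A$ of norm at most $1$, with all $g_j[0]=0$. Then $\|\sum c_\alpha g_\alpha\|_2^2\le\sum|c_\alpha|^2$ for all finitely supported scalar families $(c_\alpha)$.*

*Proof.* Write $\sum c_\alpha g_\alpha=c_\emptyset+\sum_jg_jh_j$, where $h_j=\sum_\beta c_{j\beta}g_\beta$. The two terms are orthogonal, and $\|\sum g_jh_j\|_2^2\le\sum\|h_j\|_2^2$ by (F1). Induct on the maximal length of $\alpha$. ∎

We also need a standard lifting lemma (cf. [BJKW]), valid for any finite number of generators.

**Lemma 3.** *Let $\mathcal O_k$ act on $H_1$ and $H_2$. Let $W\subset H_1$ be a closed cyclic subspace invariant under the $t_j^*$. Then every bounded $Y:W\to H_2$ with $Yt_j^*=t_j^*Y$ extends to a bounded intertwiner $H_1\to H_2$.*

*Proof.* The spaces $W_l=\bigoplus_{|\alpha|=l}t_\alpha W$ increase, and their union is dense. On $W_l$, the map $\sum t_\alpha\xi_\alpha\mapsto\sum t_\alpha Y\xi_\alpha$ has norm at most $\|Y\|$. These maps are compatible because $Y\xi=\sum t_jYt_j^*\xi$. Their common extension commutes with all $t_j$ and $t_j^*$. ∎

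## 3. Proof of Theorem A

**Part 1.** Let $\pi$ act on $H$, and put $\mathcal M=\pi(\mathcal O_n)'$ and $\mathcal N=\pi\rho(\mathcal O_k)'$. The fixed points in $\mathcal B(H)$ of $\Lambda(y)=\sum s_iys_i^*$ are exactly the elements of $\mathcal M$. For $r>1$ define
$$\mathcal E_r(y)=(1-r^{-2})\sum_wr^{-2|w|}s_wys_w^* .$$
These are unital completely positive $\mathcal M$-bimodule maps, and $\mathcal E_r=(1-r^{-2})\,\mathrm{id}+r^{-2}\Lambda\mathcal E_r$. Let $\mathcal E$ be their pointwise weak\* limit along an ultrafilter as $r\downarrow1$. Then $\Lambda\mathcal E=\mathcal E$, so $\mathcal E$ is a conditional expectation onto $\mathcal M$.

Fix $\delta>d$. For $r>1$ close to $1$,
$$\|V[r]\|\le1+d(r-1)+O((r-1)^2)\le r^\delta .$$
Lemma 2, applied to the row $r^{-\delta}V[r]$, shows that the scalar matrix
$$C_{w\alpha}=r^{|w|-\delta|\alpha|}\langle v_\alpha,s_w\rangle$$
is a contraction.

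Let $y\in\mathcal N$ be positive and let $\xi\in H$. The family $(r^{-|w|}y^{1/2}s_w^*\xi)_w$ is square summable. The contraction $C^*\otimes1$ maps it to $(r^{-\delta|\alpha|}y^{1/2}v_\alpha^*\xi)_\alpha$. Comparing norms gives
$$\sum_\alpha r^{-2\delta|\alpha|}v_\alpha yv_\alpha^*\ \le\ \sum_wr^{-2|w|}s_wys_w^* .$$
Since $y$ commutes with the $v_j$, we have $\sum_{|\alpha|=q}v_\alpha yv_\alpha^*=y$ for every $q$. Therefore
$$\mathcal E_r(y)\ge\frac{1-r^{-2}}{1-r^{-2\delta}}\,y .$$
Letting $r\downarrow1$ and then $\delta\downarrow d$ gives $d\,\mathcal E(y)\ge y$. For $\pi^{\oplus q}$ the maps $\mathcal E_r$ act entrywise, so the same argument proves complete positivity.

**Part 2.** If $\pi$ is irreducible, $\mathcal E$ is a state on $\mathcal N$ whose value on every nonzero projection is at least $1/d$. So $\mathcal N$ has no infinite orthogonal family of nonzero projections, and is therefore finite-dimensional. This proves the first assertion.

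Now let $\pi=\pi_1\oplus\dots\oplus\pi_q$, with the $\pi_i$ irreducible and pairwise inequivalent. Then $\mathcal M=\bigoplus\mathbb Cp_i$, where $p_i$ is the projection onto the $i$-th summand. Write
$$H=\bigoplus_\sigma X_\sigma\otimes H_\sigma,\qquad \mathcal N=\bigoplus_\sigma\mathcal B(X_\sigma),\qquad \dim p_iX_\sigma=[\pi_i:\sigma].$$
By the bimodule property, $\mathcal E(y)=\sum_i\psi_i(p_iyp_i)\,p_i$ for certain states $\psi_i$ on $p_i\mathcal Np_i$.

For each $\sigma$ choose an orthonormal basis $(x_\mu)_{\mu\in I_\sigma}$ of $X_\sigma$ as follows. Each $x_\mu$ lies in some $p_{i(\mu)}X_\sigma$ and is an eigenvector of the density matrix of $\psi_{i(\mu)}$, with eigenvalue $\tau_\mu$. For each $i$, the numbers $\tau_\mu$ with $i(\mu)=i$, taken over all $\sigma$, sum to $1$. The matrix units of $\mathcal B(X_\sigma)$ satisfy $\mathcal E(e_{\mu\nu})=\delta_{\mu\nu}\tau_\mu p_{i(\mu)}$.

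By part 1, the operator matrix $[\,d\,\mathcal E(e_{\mu\nu})-e_{\mu\nu}\,]_{\mu,\nu\in I_\sigma}$ is positive. Let $c_1,\dots,c_q\ge0$, and let $\zeta\in H_\sigma$ be a unit vector. Testing on the vector $(c_{i(\mu)}x_\mu\otimes\zeta)_\mu$ gives
$$\Big(\sum_i[\pi_i:\sigma]\,c_i\Big)^2\le d\sum_{\mu\in I_\sigma}\tau_\mu\, c_{i(\mu)}^2 .$$
The right-hand sides sum over $\sigma$ to $d\sum_ic_i^2$. This proves the norm bound.

**Part 3.** Let $\zeta$ be the GNS vector of $\varphi$. For irreducible $\pi$ put
$$E_\pi=\{X\zeta: X\text{ intertwines }\sigma\text{ with }\pi\circ\rho\}.$$
Then $\dim E_\pi=[\pi:\sigma]$. By Schur's lemma and uniqueness of the GNS construction, a unit vector of $H_\pi$ defines an extension of $\varphi$ exactly when it lies in $E_\pi$. By part 2, the algebra $\mathcal C_\varphi=\bigoplus_\pi\mathcal B(E_\pi)$ has dimension $\sum_\pi[\pi:\sigma]^2\le d$.

Compression to the spaces $E_\pi$ is a unital positive map $\mathcal O_n\to\mathcal C_\varphi$. It is onto by Kadison's transitivity theorem. Its adjoint therefore embeds the state space of $\mathcal C_\varphi$ affinely and continuously in $\operatorname{Ext}(\varphi)$.

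Since $\varphi$ is pure, $\operatorname{Ext}(\varphi)$ is a closed face of the state space of $\mathcal O_n$. Its extreme points are pure states, so they lie in the image. By the Krein–Milman theorem the image is all of $\operatorname{Ext}(\varphi)$. The GNS representation is read off by diagonalizing the $D_\pi$. ∎

## 4. Proof of Theorem B

**Lemma 4.** *Let $\mathcal O_n$ act on $H$, and let $Y=(Y_1,\dots,Y_N):W^N\to H$ be bounded. The following are equivalent.*

(i) *$s_i^*Y=YB_i^*$ for all $i$.*

(ii) *$Y_a=e_a^*Y_1$ and $v_j^*Y_1=Y_1T_j^*$ for all $a$ and $j$.*

*Proof.* The $e_a$ and $v_j$ together form an orthonormal basis of $K^+$. Define a conjugate-linear map $y:K^+\to\mathcal B(W,H)$ by $y(e_a)=Y_a$ and $y(v_j)=Y_1T_j^*$. By (1), condition (i) says that $y(fs_i)=s_i^*y(f)$ for all $f\in K$. Condition (ii) says that $y(f)=f^*Y_1$ for all $f\in K^+$. So (ii) implies (i).

Assume (i) and put $\Delta(f)=y(f)-f^*Y_1$. Then $\Delta(1)=0$. Since $f=f[0]+\sum_i(R_i^*f)s_i$, we get $\Delta(f)=\sum_is_i^*\Delta(R_i^*f)$ for $f\in K^+$. Iterating $l$ times gives
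$$\Delta(f)=\sum_{|w|=l}s_w^*\,\Delta(R_w^*f)=\sum_ag_{a,l}^*\,\Delta(e_a),\qquad g_{a,l}=\sum_{|w|=l}\langle R_w^*f,e_a\rangle s_w .$$
Now $\|g_{a,l}\|^2\le\sum_{|w|=l}\|R_w^*f\|_2^2\to0$. Hence $\Delta=0$. ∎

**The bijection.** Let $G\ge0$ be fixed by $\Phi$, and put $Y=G^{1/2}$. Then $\sum_i\|YB_i^*\xi\|^2=\|Y\xi\|^2$ for all $\xi$. So $A_iY=YB_i^*$ defines operators $A_i$ on the closure of the range of $Y$, with $\sum A_i^*A_i=1$. By (F2), condition (i) holds in some representation $\pi$ of $\mathcal O_n$.

By Lemmas 4 and 3, $Y_1$ extends to an intertwiner $X$ from $\sigma$ to $\pi\circ\rho$. By Schur's lemma $X^*X$ is a scalar $c$, so $G_{11}=c$. If $c=0$, then $G=0$ by (ii). Thus:

$$\text{every positive fixed point of }\Phi\text{ is a multiple of an element of }\mathcal G\text{, or is zero.}\tag{4}$$

If $c=1$, the vector state $\omega$ of $X\zeta$ extends $\varphi$. It satisfies (2), because $s_w^*Y=YB_w^*$. By (ii),
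$$\langle G_{ab}\,t_\beta^*\zeta,\,t_\alpha^*\zeta\rangle=\omega(v_\alpha e_ae_b^*v_\beta^*).\tag{5}$$
So $\omega$ determines $G$.

Conversely, let $\omega\in\operatorname{Ext}(\varphi)$ have GNS vector $\Omega$. There is an isometric intertwiner $X$ with $X\zeta=\Omega$. Put $Y_a=e_a^*X|_W$. Then (ii) holds, and hence so does (i). It follows that $G=Y^*Y$ belongs to $\mathcal G$ and satisfies (2).

**The fixed space is spanned by $\mathcal G$.** Let $\tilde B_i$ be the matrix (1) with $v_j$ in place of $T_j$. Then $e_as_i=\sum_b(\tilde B_i)_{ab}e_b$, and by iteration $e_as_w=\sum_b(\tilde B_w)_{ab}e_b$. Since the $v_\alpha e_b$ are orthonormal, we obtain the finite expansion
$$(B_w)_{ab}=\sum_\alpha\langle e_as_w,v_\alpha e_b\rangle\,T_\alpha .$$

Fix $a,b$. For $r<1$ close to $1$, consider the scalar matrix
$$M_{w\alpha}=r^{|w|-|\alpha|}\langle v_\alpha e_b,e_as_w\rangle=\big\langle r^{-|\alpha|}v_\alpha[r]\,e_b[r],\ e_a[1/r]\,s_w\big\rangle .$$
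It is the composite of three operators:

- the map $(c_\alpha)\mapsto\sum c_\alpha r^{-|\alpha|}v_\alpha[r]$, a contraction by (3) and Lemma 2;
- right multiplication by $e_b[r]$;
- the adjoint of left multiplication by $e_a[1/r]$.

Since $e_a$ and $e_b$ are regular, $\|M\|\le\kappa$ for a constant $\kappa$ independent of $r$. Applying $M\otimes1$ to $(r^{|\alpha|}T_\alpha^*\xi)_\alpha$, for $\xi\in W$, gives
$$\sum_wr^{2|w|}\big\|((B_w)_{ab})^*\xi\big\|^2\le\frac{\kappa^2\|\xi\|^2}{1-r^2}.$$

Hence the positive operators $G_r=(1-r^2)\sum_lr^{2l}\Phi^l(1)$ are uniformly bounded as $r\uparrow1$. They satisfy $G_r=(1-r^2)1+r^2\Phi(G_r)$. So any weak\* cluster point $G_0$ is a positive fixed point.

Let $G$ be a self-adjoint fixed point with $\|G\|\le1$. Then $G=\Phi^l(G)\le\Phi^l(1)$ for all $l$, so $G\le G_0$. Thus $G=G_0-(G_0-G)$ is a difference of positive fixed points. By (4), $\mathcal G$ spans $\ker(\Phi-\mathrm{id})$.

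The set $\mathcal G$ consists of self-adjoint elements and its affine hull does not contain $0$. By Theorem A its affine dimension is $\dim\mathcal C_\varphi-1$. Therefore $\dim\ker(\Phi-\mathrm{id})=\dim\mathcal C_\varphi$. ∎

## 5. Proof of Theorem C

**The upper bound.** Let $\varphi=\varphi_z$ and $v=\sum z_jv_j$. Then $W=\mathbb C\zeta$ and $T_j=\bar z_j$.

A fixed point $G$ of $\Phi$ is a linear combination of elements of $\mathcal G$. Let $\omega$ be the same combination of the corresponding states. By linearity, $\omega$ satisfies (2), (5) and $\omega(xv)=\omega(x)$ for all $x\in\mathcal O_n$.

Suppose the first column of $G$ is zero. By (2), $\omega$ vanishes on $\mathcal A$. Since $v[0]=0$, we have $s_us_w^*v^{|w|}\in\mathcal A$ for all $u,w$. Hence $\omega(s_us_w^*)=0$, so $\omega=0$, and $G=0$ by (5). Thus a fixed point is determined by its first column, and $\dim\mathcal C_\varphi\le N$.

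**Realization when $\dim\mathcal C=N$.** The algebra $\mathcal C=\bigoplus M_{m_j}(\mathbb C)$ is generated by two unitaries: a diagonal one with all entries distinct, and a direct sum of cyclic shifts. So we may choose $n$ unitaries that generate it.

Fix a faithful tracial state $\operatorname{tr}$ on $\mathcal C$. Identify $L^2(\mathcal C,\operatorname{tr})$ with $\mathbb C^N$ by an orthonormal basis $\epsilon_1=1,\epsilon_2,\dots,\epsilon_N$. Let $U_i$ be right multiplication by the $i$-th unitary. We construct an embedding and a Cuntz state for which $B_i=U_i/\sqrt n$.

Put $A_i=\overline{U_i}/\sqrt n$, where the bar is entrywise conjugation. Then $\sum A_i^*A_i=1$. No nonzero subspace of $\epsilon_1^\perp$ is invariant under all the $A_i$, because it would be reducing and $\epsilon_1$ is cyclic. Let $Q$ be the projection onto $\epsilon_1^\perp$ and put $D_i=A_iQ$, so that $\sum D_i^*D_i=Q$. Define
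$$J\xi=\sum_w\langle D_w\xi,\epsilon_1\rangle\,s_w\qquad(\xi\in\mathbb C^N).$$

We claim that $J$ is an isometry into $\mathcal F$. The operators $\sum_{|w|=l}D_w^*D_w$ decrease to some $Z\ge0$ with $Z=\sum D_i^*ZD_i$. Telescoping gives $\|J\xi\|_2^2=\|\xi\|^2-\langle Z\xi,\xi\rangle$. Suppose $Z\ne0$, and let $\xi$ lie in its top eigenspace $S$. Then
$$\|Z\|\,\|\xi\|^2=\sum_i\langle ZD_i\xi,D_i\xi\rangle\le\|Z\|\,\|Q\xi\|^2 .$$
This forces $\xi\perp\epsilon_1$ and $A_i\xi=D_i\xi\in S$. So $S$ is a nonzero invariant subspace of $\epsilon_1^\perp$, a contradiction. This proves the claim.

We have $J\epsilon_1=1$ and $R_i^*J=JD_i$. So Lemma 1 applies to $K=J\mathbb C^N$, with orthonormal basis $e_a=J\epsilon_a$. The series $v=\sum_i(JA_i\epsilon_1)s_i$ is a unit vector of $K^+$. It is orthogonal to $K$, since
$$\langle v,J\xi\rangle=\sum_i\langle A_i\epsilon_1,A_iQ\xi\rangle=\langle\epsilon_1,Q\xi\rangle=0 .$$
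Complete $v_1=v$ to an orthonormal basis of $K^+\ominus K$, and take the Cuntz state with $z=(1,0,\dots,0)$. Then
$$(B_i)_{ab}=\langle e_a,\ R_i^*e_b+\delta_{b1}R_i^*v\rangle=\langle\epsilon_a,A_i\epsilon_b\rangle=(U_i)_{ab}/\sqrt n .$$

Thus $\Phi(G)=\frac1n\sum U_iGU_i^*$. By strict convexity of the Hilbert–Schmidt norm, the fixed points of $\Phi$ are the operators commuting with all $U_i$. These are the left multiplications by elements $g\in\mathcal C$, and for them $G_{11}=\operatorname{tr}g$. So $\mathcal G$ is affinely isomorphic to the state space of $\mathcal C$.

By Theorems A and B, $\mathcal C$ and $\mathcal C_\varphi$ have isomorphic state spaces, so they are Jordan isomorphic [Kad]. A Jordan isomorphism matches the simple summands, so $\mathcal C_\varphi\cong\mathcal C$.

**Realization when $\dim\mathcal C<N$.** Start with the embedding just constructed for $\mathcal C$. Replace its last generator $v_k$ by the $n$ generators $v_ks_1,\dots,v_ks_n$. This raises $N$ by one and leaves $F_{v_1}$ unchanged. Repeat as often as needed. ∎

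## 6. Proof of Theorem D

**Step 1: minimal polynomials.** Let $\xi\ne0$ be a vector in a representation of $\mathcal O_n$ that is killed by some nonzero polynomial. Let $b$ be such a polynomial of least degree. It is nonconstant. If $b[0]=0$, the polynomials $s_i^*b$ would kill $\xi$, have lower degree and not all vanish. So we may normalize $b[0]=1$.

For $c\in\mathcal P$ write $c-c[0]b=\sum_is_ic_i$. Then $\deg c_i<\max(\deg c,\deg b)$, and
$$s_i^*c\,\eta=c_i\eta\qquad\text{for every vector }\eta\text{ with }b\eta=0 .\tag{6}$$
If $c\ne0$ kills $\xi$, then so do the $c_i$, and they have lower degree than $c$. By induction, the annihilator of $\xi$ in $\mathcal P$ is $\mathcal Pb$. We call $b=b_\xi$ the *minimal polynomial* of $\xi$.

By (6), the closure of $\mathcal P\xi$ is the cyclic subspace generated by $\xi$ under $\mathcal O_n$. Also by (6), the finite-dimensional space $W_\xi=\{c\xi:\deg c<\deg b_\xi\}$ is invariant under the $s_i^*$.

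**Step 2: comparison.** *If $b_\xi\eta=0$ for a vector $\eta$ in any representation, there is an intertwiner on the cyclic subspace of $\xi$ that sends $\xi$ to $\eta$.*

Indeed, $c\xi\mapsto c\eta$ is well defined on $W_\xi$ and commutes with the $s_i^*$ by (6). Apply Lemma 3.

Suppose in addition that $\xi$ and $\eta$ are unit vectors and that $\xi$ defines a pure state. By Schur's lemma the intertwiner is isometric, so $\xi$ and $\eta$ define the same state.

**Step 3: existence.** *For every nonconstant right divisor $b$ of $1-v$ there is a state with $\omega(b^*b)=0$.*

Write $1-v=ab$, and let $h=(1-v)^{-1}a$ be the inverse of $b$ as a formal power series. By (3), $h[r]\in\mathcal F$ for $r<1$.

Suppose $h\in\mathcal F$. Applying $L_v^*$ to $h-vh=a$ and iterating gives
$$h=L_v^{*l}h-\sum_{j=1}^lL_v^{*j}a .$$
Since $v[0]=0$, we have $L_v^{*l}h\to0$, and $L_v^*$ lowers the degree of polynomials. So $h$ is a polynomial. This is impossible because $b$ is nonconstant.

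Hence $\|h[r]\|_2\to\infty$ as $r\uparrow1$, and the unit vectors $\eta_r=h[r]/\|h[r]\|_2$ tend weakly to $0$. Since $b[r]h[r]=1$,
$$\|b\,\eta_r\|_2\le\|b-b[r]\|+\|h[r]\|_2^{-1}\longrightarrow0 .$$
A cluster point of the corresponding vector states on $\mathcal T$ vanishes on the compact operators. It gives the required state of $\mathcal O_n$.

**Step 4: the bijection.** Let $\omega\in F_v$ be pure, with GNS vector $\Omega$. Then $v\Omega=\Omega$, so $b_\Omega$ is a right divisor of $1-v$. Let $b$ be an irreducible right divisor of $b_\Omega$. By Step 3, $b$ kills a unit vector $\eta$ in some representation. Then $b_\Omega\eta=0$, so $\eta$ defines the state $\omega$ by Step 2. Hence $b\Omega=0$, and $b_\Omega=b$ is irreducible.

Conversely, let $b$ be an irreducible right divisor of $1-v$. The states with $\omega(b^*b)=0$ form a closed face contained in $F_v$, which is nonempty by Step 3. This face contains a pure state, whose minimal polynomial is a nonconstant right divisor of $b$ and so equals $b$. By Step 2 the face contains no other state.

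Thus $b\mapsto\omega_b$ is a bijection from the irreducible right divisors of $1-v$ onto the pure states in $F_v$.

**Step 5: proof of part 1.** The polynomial $1-v$ has only finitely many right divisors. We recall the standard argument (cf. [BHL]). Let $\mathbb P$ be the projective space of the polynomials of degree at most $m$. Since $\mathcal P$ has no zero divisors, the pairs $([a],[b])\in\mathbb P\times\mathbb P$ with $[ab]=[1-v]$ form a closed subvariety. Its projection to the second factor is a projective variety that misses the hyperplane $b[0]=0$. It is therefore finite.

So $F_v$ contains finitely many pure states. Non-proportional unit vectors in an irreducible representation define different states. It follows that
$$\dim\ker(1-\pi(v))\le1\qquad\text{for every irreducible }\pi.\tag{7}$$
Hence the $\omega_b$ are pairwise inequivalent, and so linearly independent. By the Krein–Milman theorem, $F_v$ is the simplex they span.

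Let $\Omega_1,\dots,\Omega_q$ be their GNS vectors, and let $g_j$ be the minimal polynomial of $\Omega_1\oplus\dots\oplus\Omega_j$. Each $g_j$ is a right divisor of $g_{j+1}$, and $g_q$ is a right divisor of $1-v$. If $g_j=g_{j+1}$, Step 2 would give a nonzero intertwiner between disjoint representations. So
$$1\le\deg g_1<\dots<\deg g_q\le m,$$
and $q\le m$.

**Step 6: proof of part 2.** Let $\Omega$ be the GNS vector of $\omega_b$. Suppose $b'c=c'b$ with $c\ne0$ and $\deg c<\deg b$. Then $c\Omega$ is nonzero and is killed by $b'$. After normalization it defines the state $\omega_{b'}$, so the two states are equivalent.

Conversely, suppose $\omega_{b'}$ is given by a unit vector $\Omega'$ in the same representation. We argue as in [K3, §2]. Let $\eta\in\mathcal P\Omega$. Since $v'[0]=0$, (6) shows that $v'^{*l}\eta\in W_\Omega$ for large $l$. Also $v'^{*l}\Omega'=\Omega'$. Hence
$$\operatorname{dist}(\Omega',W_\Omega)\le\|\Omega'-\eta\| .$$
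As $\mathcal P\Omega$ is dense, $\Omega'=c\Omega$ for some $c\ne0$ with $\deg c<\deg b$. Then $b'c$ kills $\Omega$, so $b'c\in\mathcal Pb$.

**Step 7: proof of part 3.** A nonconstant $f\in\mathcal P$ is *composite* if $f=P(h)$ for some $h\in\mathcal P$ and some $P\in\mathbb C[t]$ of degree at least $2$. We use the following theorem.

> **Free Bertini theorem** [Vol, Theorem A]. If a nonconstant $f\in\mathcal P$ is not composite, then $f-\mu$ is irreducible for all but finitely many $\mu\in\mathbb C$.

*Claim: if $v=P(h)$ with $\deg P=q$, then $v$ is a $q$-th power.*

We may assume $h[0]=0$. Write $P(t)=t^jP_0(t)$ with $P_0(0)\ne0$, and put $g=P_0(h)$, so that $v=h^jg$. The identity $L_{v[1/\bar z]}^*L_{v[z]}=1$ holds for $|z|=1$. Its left side is a Laurent polynomial in $z$, so it holds for all $z\ne0$. Thus $L_{g[z]}$ is bounded below for all $z\neq0$. At $z=0$ it is a nonzero scalar.

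The invertible operators are open and closed in the set of operators that are bounded below. By connectedness, $L_g$ is invertible, so $g^{-1}\in\mathcal F$. From $vg^{-1}=h^j$ we get $g^{-1}=L_v^*h^j$, which is a polynomial. Hence $g$ is constant, and $v$ is a scalar multiple of $h^q$. This proves the claim.

Now write $v=x^p$ with $p$ maximal. By the claim, $x$ is not composite. We have the factorization into commuting factors
$$1-\lambda v=\prod_{\mu^p=\lambda}(1-\mu x).$$
Each factor has an irreducible right divisor. Two different factors have none in common, because a linear combination of them is a nonzero constant. So $F_{\lambda v}$ has at least $p$ vertices.

Let $\Omega$ be the GNS vector of any vertex. By (7), $\ker(1-\lambda v)=\mathbb C\Omega$. Since $x$ commutes with $v$, the vector $\Omega$ is an eigenvector of $x$. So $b_\Omega$ is a right divisor of one of the $p$ factors. By the free Bertini theorem, all these factors are irreducible for all but finitely many $\lambda$. For those $\lambda$ there are exactly $p$ vertices. ∎

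## 7. The homogeneous case, examples and limits

**Recovering the classification of [K1].** Let $v$ be homogeneous. Gauge automorphisms carry $v$ to every $\lambda v$, so there are no exceptional phases. If $v$ is nonperiodic, then $1-v$ is irreducible and $F_v=\{\omega_{1-v}\}$. If $v=x^p$ with $x$ nonperiodic, the vertices of $F_v$ are the states $\omega_{1-\mu x}$ with $\mu^p=1$. These are Theorems 1.4(i), (ii) and 1.5 of [K1].

Next suppose that nonperiodic homogeneous $v,v'$, of degrees $m,m'$, give equivalent states $\omega,\omega'$. The gauge automorphism $\gamma$ with parameter $e^{2\pi i/m}$ fixes $\omega$. So $\omega'$ and $\omega'\circ\gamma$ are equivalent vertices of $F_{v'^m}$, and are therefore equal. Hence $m$ divides $m'$, and by symmetry $m=m'$.

Comparing degrees in $(1-v')c=c'(1-v)$ now gives $c=c'$ and $v'c=cv$. We may take $c$ homogeneous of norm $1$. Then $y=c^*v'$ is a homogeneous polynomial with $v=yc$ and $v'=cy$. Conversely, $(1-cy)c=c(1-yc)$. This is Theorem 1.7 of [K1].

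**Exceptional phases occur.** In $\mathcal O_2$ put $x=s_1/\sqrt2$ and $y=s_2/\sqrt2$, and let
$$v=xy+xxx+yxx+yyx+yyy+xxyx+xxyy+yxyx+yxyy .$$
These nine words form a classical maximal bifix code [BPR]. In particular they form a maximal prefix code, so $v$ is an isometry. It is not a proper power, because its lowest term $xy$ is not. Direct expansion gives
$$
\begin{aligned}
1-v&=(1+x+y+xx+yx+yy+xxy+yxy)(1-x-y)\\
&=(1-x-y)(1+x+y+xx+yx+yy+xyx+xyy).
\end{aligned}
$$
The last factor does not vanish under the substitution $x=y=\frac12$, so $1-x-y$ is not one of its right divisors. Thus $1-v$ has at least two irreducible right divisors, and $F_v$ has at least two vertices. Kawamura's criterion "nonperiodic implies unique" therefore fails for inhomogeneous $v$, although by Theorem D it holds outside finitely many phases.

**Theorem A fails for $k=\infty$.** Let $C$ be the set of nonempty words in $\{1,2\}$ that contain equally many 1s and 2s and have no shorter nonempty prefix with this property. The isometries $s_w$, $w\in C$, have orthogonal ranges and define an embedding $\mathcal O_\infty\to\mathcal O_2$. Recurrence of the simple random walk gives $\sum_{w\in C}2^{-|w|}=1$. The Cuntz state with parameters $(2^{-|w|/2})_{w\in C}$ is extended by each of the Cuntz states with parameters $(e^{i\theta},e^{-i\theta})/\sqrt2$. So it has uncountably many inequivalent pure extensions.

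**Theorem A fails without analyticity.** For the embedding $a\mapsto a\otimes1$ of $\mathcal O_2$ in $\mathcal O_2\otimes\mathcal O_2\cong\mathcal O_2$, every pure state has an infinite-dimensional set of extensions.

**What is not settled here.** We do not treat $n=\infty$. We also leave open whether $\dim\mathcal C_\varphi\le N$ holds for every pure state and every analytic embedding. It holds for Cuntz states by Theorem C. It holds for all pure states when $\rho$ is polynomial of degree $m$: then $K$ contains polynomials of each degree less than $m$, so $d\le m\le N$.
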